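# Milson's inversion formula from the chords of a parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milson's inversion formula recovers a formal Schrödinger potential with noncommuting coefficients from its spectral residues. After rescaling, it is also Juhl's inversion formula for the GJMS operators. We give a short proof. The sum that must vanish factors into elementary operators, and each operator carries one chord of the parabola $y=x(n-x)$ to the next. The only computation is the identity
$$(x-a)(x-b)-(c-a)(x-b)=(x-b)(x-c).$$
We also give short proofs of the other three results in Milson's introduction.

## 1. The theorem and its known proofs

A *composition* of $n$ is a list $p=(p_1,\dots,p_l)$ of positive integers with sum $|p|=n$. Its partial sums are $s_j=p_1+\dots+p_j$, so $s_0=0$ and $s_l=n$. For $0<j<l$ put
$$h_j=s_j(n-s_j),\qquad d_j=p_j+p_{j+1}=s_{j+1}-s_{j-1}.$$
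These numbers are positive. Put
$$b(p)=\frac{(-1)^{l-1}}{d_1\cdots d_{l-1}},$$
where an empty product is $1$. For any sequence $X_1,X_2,\dots$ write $X_p=X_{p_1}\cdots X_{p_l}$.

**Theorem 1** (Milson [M, Theorem 1.1]). *Let $U_1,U_2,\dots$ and $\rho_1,\rho_2,\dots$ be elements of an associative $\mathbb Q$-algebra, not necessarily commutative. Then*
$$n\rho_n=\sum_{|p|=n}\frac{U_p}{h_1\cdots h_{l-1}}\qquad\text{for all }n\ge1 \tag{A}$$
*if and only if*
$$U_n=n\sum_{|p|=n}b(p)\,\rho_p\qquad\text{for all }n\ge1. \tag{B}$$

Milson's denominator $s_{\mathbf p}s_{\mathbf p'}$ equals $n^2h_1\cdots h_{l-1}$. Thus (A) is his definition of the *spectral residues* $\rho_n$ of the potential $U(z)=\sum_{n\ge1}U_nz^n$, and (B) is his inverse formula.

The name comes from the solution $\phi=1+\phi_1z+\cdots$ of
$$z^2\phi''+(1-\nu)z\phi'+U\phi=0.$$
The residue of $\phi_n$ at $\nu=n$ is $\rho_n$. We will not use this equation.

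### Previous work

For scalar potentials that are one-sided exponential series, the inverse problem goes back to Gasymov [G]. As Milson notes, the series (B) occurs in the work of Wadati and Sawada [WS] on solitons. I know of two proofs of Theorem 1 in the literature.

**Milson's proof** [M, §2] expands each $\phi_n$ in partial fractions in $\nu$, which gives a doubly indexed family of residues $\rho_{n,k}$. It establishes the factorization $\rho_{n,k}=\phi_{n-k}|_{\nu=-k}\,\rho_k$ and deduces a two-index recursion. It then recovers $U_n$ by letting $\nu\to\infty$, and unrolls the recursion.

**Krattenthaler's proof** appears in Juhl's paper [J, Theorem 2.1 and Lemma 2.1]. The inversion formula there relates the GJMS operators $P_{2n}$ to operators $\mathcal M_{2n}$. It becomes Theorem 1 on setting
$$U_n=\frac{\mathcal M_{2n}}{(n-1)!^2},\qquad \rho_n=\frac{P_{2n}}{n!\,(n-1)!}.$$
The proof reduces the theorem to the vanishing of a sum over subsets. It generalizes that statement to an identity in two further variables $X,Y$, proved by induction on the number of parts. The inductive step splits the sum by the largest element of the subset. It identifies each inner sum with a specialization of the identity for a modified composition, and then evaluates the remaining sum.

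Fefferman and Graham [FG, §4] review this proof and note that $X$ and $Y$ need not be kept independent. They remark that "the real ingenuity was to introduce the variables $X$ and $Y$" and to find an identity amenable to induction.

### What is new

The contribution of this paper is the proof in Section 2. Its first step, extracting a coefficient, is the same as Krattenthaler's. The other two steps replace his lemma and its proof. We write the sum over subsets as a product of operators, and observe that these operators carry each chord of a parabola to the next.

Compared with Milson's proof, this removes the differential equation, the partial fractions, the factorization of residues, the limit and the two-index recursion. Compared with Krattenthaler's, it removes the strengthened induction hypothesis, the passage to modified compositions and the final summation. No outside result is used.

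## 2. Proof of Theorem 1

The right side of (A) is $U_n$ plus a polynomial in $U_1,\dots,U_{n-1}$. So for a given sequence $\rho$, exactly one sequence $U$ satisfies (A). It suffices to check that the sequence given by (B) does.

Substitute (B) into the right side of (A). The one-letter word $\rho_n$ gets coefficient $n$. Fix a composition $p$ of $n$ with $l\ge2$ parts. We must show that the word $\rho_p$ gets coefficient $0$.

**Step 1: the coefficient.** The word $\rho_p$ arises once for each set of cuts $0<j_1<\dots<j_r<l$, where $r\ge0$, namely from the product
$$U_{s_{j_1}}U_{s_{j_2}-s_{j_1}}\cdots U_{n-s_{j_r}}.$$
Formula (A) supplies a factor $1/h_j$ for each cut $j$. Formula (B) supplies the subscript of each $U$, and a factor $-1/d_j$ for each $j$ that is not a cut. With $m_j=-d_j/h_j$, the coefficient of $\rho_p$ is therefore $b(p)F(n)$, where
$$F(x)=\sum_{0<j_1<\dots<j_r<l}m_{j_1}\cdots m_{j_r}\;s_{j_1}(s_{j_2}-s_{j_1})\cdots(x-s_{j_r}). \tag{1}$$
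The term with $r=0$ is $x$.

**Step 2: the sum is a product.** For $0<j<l$ define a linear operator on polynomials by
$$(T_jf)(x)=f(x)+m_jf(s_j)(x-s_j).$$
Apply $T_1,\dots,T_{l-1}$ in turn to the polynomial $x$ and multiply out. Choosing the second summand exactly at $j_1,\dots,j_r$ gives the corresponding term of (1). Hence
$$F=T_{l-1}\cdots T_1\,x. \tag{2}$$

**Step 3: each factor moves a chord to the next.** For $1\le j\le l$ let
$$L_j(x)=x(n-x)+(x-s_{j-1})(x-s_j).$$
This is the line meeting the parabola $y=x(n-x)$ at $x=s_{j-1}$ and $x=s_j$. For $j<l$ we have $L_j(s_j)=h_j$, so
$$T_jL_j=L_j-(s_{j+1}-s_{j-1})(x-s_j)=L_{j+1}. \tag{3}$$
The first chord is $L_1=(n-p_1)x$, so (2) and (3) give $(n-p_1)F=L_l$. The last chord satisfies $L_l(n)=0$. Since $p_1<n$, we conclude that $F(n)=0$. $\qquad\blacksquare$

## 3. Remarks on the proof

**An example.** For $p=(1,1,2)$ we have $n=4$, $m_1=-\frac23$ and $m_2=-\frac34$. The chords are
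$$3x\ \xrightarrow{\ T_1\ }\ x+2\ \xrightarrow{\ T_2\ }\ 8-2x,$$
and the last one vanishes at $x=4$. Directly, (1) gives $F(4)=4-2-3+1=0$.

**Why the two kinds of denominator go together.** Inscribe in the parabola $y=x(n-x)$ the polygonal line with vertices above $s_0,\dots,s_l$. The denominators $h_j$ in (A) are the heights of its interior vertices. The denominators $d_j$ in (B) are the drops in slope at those vertices, because $L_j$ has slope $n-s_{j-1}-s_j$. The inversion holds because this polygonal line starts and ends on the horizontal axis.

The operators $T_j$ are classical. They are the transfer maps of a Stieltjes string, a weightless thread carrying point masses; see [GK, Supplement II] or [LS, Appendix A]. In that language, the inscribed polygonal line is a mode of vibration of the string with fixed ends and masses $d_j/h_j$ at the points $s_j$.

**Krattenthaler's lemma follows.** Let $F_Y$ be the sum (1) with $d_{l-1}$ replaced by $d_{l-1}+Y$. Only the last use of (3) changes. Since $L_l(x)=s_{l-1}(n-x)$, we get
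$$(n-p_1)F_Y(x)=s_{l-1}(n-x)-Y(x-s_{l-1}).$$
At $x=n+X$ this reads
$$F_Y(n+X)=-\frac{Xs_{l-1}+Y(p_l+X)}{n-p_1},$$
which is [J, Lemma 2.1]. The inner sums that Krattenthaler evaluates by his induction hypothesis are the rescaled heights $h_j/(n-p_1)$.

## 4. The other results in Milson's introduction

The proof of Theorem 1 does not depend on this section. We include it to show that the same elementary methods give the other three results stated in [M, §1].

### 4.1 The factorization theorem

Milson proves the next result using gauge transformations and the hypergeometric equation. We need only replace the parabola by curves of higher degree.

**Theorem 2** ([M, Theorem 1.2]). *If $U_k=kv$ for all $k$, where $v$ is an indeterminate, then*
$$n!\,(n-1)!\,\rho_n=v\prod_{k=2}^n\bigl(v+k(k-1)\bigr).$$

*Proof.* The equality of (1) and (2) holds for arbitrary values of $s_j$ and $m_j$. Take
$$l=n,\qquad s_j=j,\qquad m_j=\frac{v}{j(n-j)},$$
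and let $P(v)=F(n)$. Indexing the compositions in (A) by their partial sums gives $n\rho_n=vP(v)$. By (1), $P$ has degree $n-1$ and leading coefficient $1/(n-1)!^2$. It remains to show that $P$ vanishes at $v=-k(k-1)$ for $2\le k\le n$.

Fix such a value of $v$. On polynomials of degree at most $n$, the operator
$$y(x)\longmapsto x(n-x)\bigl(y(x+1)-2y(x)+y(x-1)\bigr)$$
is triangular in the basis $1,x,\dots,x^n$, with diagonal entries $-i(i-1)$ for $0\le i\le n$. So it has an eigenvector $y\ne0$ with eigenvalue $v$. Since $v\ne0$, we have $y(0)=y(n)=0$.

Let $L_j$ be the line agreeing with $y$ at $j-1$ and $j$. For $0<j<n$,
$$L_{j+1}-L_j=\bigl(y(j+1)-2y(j)+y(j-1)\bigr)(x-j)=m_j\,y(j)\,(x-j).$$
Thus $T_jL_j=L_{j+1}$. Since $L_1=y(1)x$, we obtain $y(1)P(v)=L_n(n)=0$.

If $y(1)$ were zero, every $L_j$ would vanish and $y$ would have $n+1$ roots, which is impossible. Hence $P(v)=0$. $\qquad\blacksquare$

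### 4.2 The Darboux transformation

The *prepotential* of $U$ is the series $W=\sum_{n\ge1}W_nz^n$ with $U=zW'-W^2$. It exists and is unique, because the equations
$$U_n=nW_n-\sum_{0<i<n}W_iW_{n-i}$$
determine the $W_n$ recursively. The *Darboux transform* of $U$ is $\widetilde U=-zW'-W^2$.

**Theorem 3** ([M, Theorem 1.3]). *If $U$ has spectral residues $\rho_n$, then its prepotential is given by*
$$W_n=\sum_{|p|=n,\ l\text{ odd}}b(p)\,\rho_p, \tag{C}$$
*and $\widetilde U$ has spectral residues $-\rho_n$.*

*Proof.* Define $W$ by (C). Cutting $p$ after its $j$th part gives
$$b(p_1,\dots,p_j)\,b(p_{j+1},\dots,p_l)=-d_j\,b(p).$$
Both pieces have odd length exactly when $l$ is even and $j$ is odd. For even $l$ we have $d_1+d_3+\dots+d_{l-1}=n$. Hence
$$-\sum_{0<i<n}W_iW_{n-i}=n\sum_{|p|=n,\ l\text{ even}}b(p)\,\rho_p.$$
Adding $nW_n$ gives the right side of (B), so $W$ is the prepotential of $U$.

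This calculation holds for every sequence $\rho$. Replacing $\rho$ by $-\rho$ replaces $W$ by $-W$, so (B) applied to $-\rho$ gives $\widetilde U$. By Theorem 1, the spectral residues of $\widetilde U$ are $-\rho_n$. $\qquad\blacksquare$

### 4.3 The second inversion formula

For a composition $p$ of $n$ and $0\le j\le l$, put
$$g_j=\begin{cases}n-s_j,& j\text{ odd},\\ -s_j,& j\text{ even}.\end{cases}$$
For odd $l$, the product $g_1\cdots g_{l-1}$ is $(-1)^{(l-1)/2}q_{\mathbf p}q_{\mathbf p'}$ in Milson's notation.

**Theorem 4** ([M, Corollary 1.4]). *Formula (C) holds for all $n$ if and only if, for all $n$,*
$$\rho_n=\sum_{|p|=n,\ l\text{ odd}}\frac{W_p}{g_1\cdots g_{l-1}}. \tag{D}$$

*Proof.* As in Section 2, (D) determines $W$ from $\rho$, so it suffices to substitute (C) into the right side of (D). Only words of odd length occur, and $\rho_n$ gets coefficient $1$. Fix a composition $p$ of $n$ with odd length $l\ge3$.

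The word $\rho_p$ arises from those sets of cuts $j_1<\dots<j_r$ for which every block has odd length. In that case $j_i\equiv i\pmod 2$, so (D) supplies the factor $1/g_j$ at each cut $j$. Formula (C) supplies $-1/d_j$ at each other position.

Let $\chi(k)$ be $1$ for odd $k$ and $0$ for even $k$. On functions of an integer $k$, define
$$(T_jf)(k)=f(k)-\frac{d_j}{g_j}\,f(j)\,\chi(k-j)\qquad(0<j<l).$$
Multiplying out as in Step 2, the coefficient of $\rho_p$ is $b(p)\,(T_{l-1}\cdots T_1\chi)(l)$.

Let $L_j$ be the function of period $2$ with $L_j(j-1)=g_{j-1}$ and $L_j(j)=g_j$. Since $g_{j+1}=g_{j-1}-d_j$, we have $T_jL_j=L_{j+1}$. Finally, $L_1=(n-p_1)\chi$ with $p_1<n$, and $L_l(l)=g_l=0$. So the coefficient vanishes. $\qquad\blacksquare$
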